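\documentclass{article}
\usepackage{amsmath,amssymb}

\def\H{{\bf H}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\vac{{\bf 1}}
\def\VF{V_{\rm Fermi}}
\def\VB{V\!B^{\natural}}
\def\halb{{\textstyle\frac{1}{2}}}
\def\qed{\hfill$\Box$\medskip}
\def\proof{\noindent{\bf Proof:} }

\newtheorem{satz}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{korollar}[satz]{Corollary}

\title{Long Shadows of self-dual Vertex Operator Superalgebras from one Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
H\"ohn characterized the self-dual ``very nice'' unitary rational vertex
operator superalgebras of rank $c$ whose shadow has minimal weight
$\frac{c}{8}$ or $\frac{c}{8}-1$. We derive both of his theorems from the
substitution $\tau\mapsto-1/\tau$ in an integral over a line segment. The
argument uses no structure theorem for modular forms and no fundamental
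domain. It also gives the theorems of Elkies on unimodular lattices.
\end{abstract}

\section{Introduction}

Self-dual binary codes, unimodular lattices and self-dual vertex operator
superalgebras (SVOAs) all have a shadow, and in all three settings a shadow of
large minimal weight is a strong restriction. For lattices and codes this was
found by Elkies~\cite{El-Z,El-shadow}, for SVOAs by H\"ohn~\cite{Ho-shadow}.
In this note we give a more elementary proof of the results for SVOAs.

\smallskip
Throughout, $V=V_{(0)}\oplus V_{(1)}$ is a self-dual unitary ``very nice''
rational SVOA of rank $c\in\halb\Z_{\geq0}$ in the sense of~\cite{Ho-shadow}.
Its {\it shadow\/} $V'$ is the sum of the irreducible $V_{(0)}$-modules other
than $V_{(0)}$ and $V_{(1)}$; if $V_{(1)}=0$ one puts $V'=V$. Let $h(V')$ be
the lowest weight occurring in $V'$. H\"ohn's first theorem says that
$h(V')\leq\frac{c}{8}$, with equality only for the tensor powers of the free
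fermion $\VF$. His second theorem says that for $V_{1/2}=0$ the next value
$\frac{c}{8}-1$ occurs precisely when $\dim V_1$ meets the lower bound
$2c\,(23\halb-c)$.

The proofs in~\cite{Ho-shadow} rest on a structure theorem (\cite{Ho-dr},
Th.~2.2.3): the character of $V$ is a polynomial in the characters of $\VF$
and of the $E_8$ lattice vertex operator algebra. For lattices,
\cite{El-shadow} uses the corresponding theorem of Hecke. The shortest
earlier argument we know is the one in~\cite{El-Z}, which treats the first
theorem only. It divides by the theta series of $\Z^n$, shows that the
quotient is invariant under the theta group, and applies the maximum principle
on a fundamental domain. We keep the idea of dividing by the free model and
omit the other steps. Apart from the hypotheses on $V$, the analytic input is
Cauchy's theorem and Dedekind's formula
$\eta(-1/\tau)=\sqrt{\tau/i}\,\eta(\tau)$. One substitution yields one
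identity (Lemma~\ref{key}), and both theorems are read off from it.

Obtaining relations between Fourier coefficients from the residues of a form
of weight~$2$ is an old idea. It appears in work of Siegel~\cite{Siegel} and
Borcherds~\cite{Bo}, and M\"oller and Scheithauer~\cite{MS} apply it to vertex
operator algebras. The left hand side of our identity is the
B\"urmann--Lagrange coefficient familiar from~\cite{MOS,RS,Ho-large}, where it
is used in combination with a structure theorem. Thus neither the theorems nor
the identity are new. Our contribution is the direct derivation, which makes
the structure theorem unnecessary.

\medskip
We close the introduction with the parts of the definition that will be used.
For $\tau$ in the upper half-plane $\H$ put $p=e^{\pi i\tau}$ and $q=p^2$. The
character of a module $M$ is $\chi_M=q^{-c/24}\sum_n\dim M_n\,q^n$, and $[c]$
denotes the integer part of $c$.
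\begin{itemize}
\item[(a)] The weights of $V$ lie in $\halb\Z_{\geq0}$, and $V_0=\C\vac$. The
weights of $V'$ are nonnegative and lie in $\frac{c}{8}+\Z$.
\item[(b)] The characters of $V_{(0)}$, $V_{(1)}$ and $V'$ converge on $\H$,
and
$$\bigl(\chi_{V_{(0)}}-\chi_{V_{(1)}}\bigr)(-1/\tau)=2^{c-[c]}\,\chi_{V'}(\tau).$$
\item[(c)] The symmetric form on $V_{1/2}$ given by
$a_0b=\langle a,b\rangle\vac$ is nondegenerate. Here
$Y(a,z)=\sum_n a_nz^{-n-1}$.
\end{itemize}
Convergence is Zhu's theorem~\cite{Zhu} for the rational, $C_2$-cofinite
algebra $V_{(0)}$. Unitarity includes the nonnegativity in~(a). It also
gives~(c), since $\langle\,\cdot\,,\cdot\,\rangle$ is a nonzero multiple of
the invariant form on $V_{1/2}$. For $V_{(1)}\neq0$, the term ``very nice''
prescribes the matrices by which $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$
act on the characters. The first matrix gives the congruence in~(a). The
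second begins with the rows $\halb(1,1,1,1)$, $\halb(1,1,-1,-1)$ if $c\in\Z$
and $\halb(1,1,\sqrt2)$, $\halb(1,1,-\sqrt2)$ otherwise, and~(b) is the
difference of these two rows. For $V_{(1)}=0$, Zhu's theorem says that
$\chi_V(-1/\tau)$ is a multiple of $\chi_V(\tau)$. The factor is $1$ because
$\chi_V(i)>0$, and then $8\mid c$ because $\tau\mapsto-1/(\tau+1)$ has
order~$3$. So (a) and (b) hold in this case too.

\section{Classification results}

Let $P(x)=\prod_{m\geq1}(1+x^m)=\prod_{m\geq1}(1-x^{2m-1})^{-1}$. This
function is holomorphic and has no zeros for $|x|<1$. By Dedekind's formula
for $\eta=q^{1/24}\prod_{m\geq1}(1-q^m)$, the quotient
$\varphi(\tau)=\eta(\tau)/\eta(\tau/2)$ satisfies
\begin{equation}\label{phi}
\varphi(\tau)=p^{1/24}P(p),\qquad
\varphi(-1/\tau)=\frac{\eta(\tau)}{\sqrt2\,\eta(2\tau)}
=\frac{1}{\sqrt2\,q^{1/24}P(q)}.
\end{equation}
We work with the function $f=\varphi^{2c}\,(\chi_{V_{(0)}}-\chi_{V_{(1)}})$.
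From (a), (b) and~(\ref{phi}) we get
\begin{align}
f(\tau)&=P(p)^{2c}\sum_{n\geq0}\dim V_{n/2}\,(-p)^n
=1+f_1p+f_2p^2+\cdots,\label{f}\\
f(-1/\tau)&=2^{-[c]}\,P(q)^{-2c}\sum_{n\in\Z}\dim V'_{c/8+n}\,q^n.\label{fS}
\end{align}

\begin{lemma}\label{key}
If $k\geq1$ is an integer and $h(V')\geq\frac{c}{8}-k$, then
\begin{equation}\label{main}
\text{the coefficient of $p^{k-1}$ in }\ P(p)^{-24k}\,\frac{df}{dp}
\ \text{ is }\ k\,2^{12k-[c]}\dim V'_{c/8-k}.
\end{equation}
\end{lemma}
\proof Consider the integral
$$I=\frac{1}{2\pi i}\int_{-1+i}^{1+i}\varphi^{-24k}\,df .$$
The integrand is holomorphic on $\H$ and equals $p^{-k}P(p)^{-24k}\,df$. Along
the straight path, $p$ runs once counterclockwise around $0$. Hence $I$ is the
coefficient in~(\ref{main}).

Now substitute $\tau=-1/\sigma$. The new path runs from $\halb(1+i)$ to
$\halb(-1+i)$, and by Cauchy's theorem we may again take it to be straight.
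Along it, $q=e^{2\pi i\sigma}$ runs once clockwise around $0$. Put
$N=\dim V'_{c/8-k}$. By~(\ref{phi}), (\ref{fS}) and the assumption on $h(V')$,
the integrand becomes
$$2^{12k}q^kP(q)^{24k}\;d\bigl(2^{-[c]}Nq^{-k}+\cdots\bigr)
=\Bigl(-\frac{k\,2^{12k-[c]}N}{q}+\text{holomorphic in $|q|<1$}\Bigr)\,dq.$$
Therefore $I=k\,2^{12k-[c]}N$. \qed

For the first theorem we recall the standard description of free fermions
(cf.~\cite{GS,Kac}). The SVOA $\VF^{\otimes r}$ is the Fock module for the
relations $a^j_ma^l_n+a^l_na^j_m=\delta_{jl}\,\delta_{m+n,-1}$, where
$1\leq j,l\leq r$. It is the exterior algebra on the $a^j_n$ with $n<0$, which
have weight $-n-\halb$. It is irreducible, and the only vectors killed by all
$a^j_n$ with $n\geq0$ are the multiples of $\vac$.

\begin{satz}[H\"ohn]\label{thVF}
Every self-dual unitary ``very nice'' rational SVOA $V$ of rank $c$ satisfies
$h(V')\leq\frac{c}{8}$. Equality holds if and only if
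$V\cong\VF^{\otimes 2c}$.
\end{satz}
\proof Suppose $h(V')\geq\frac{c}{8}$. Then Lemma~\ref{key} applies for every
$k$, with right hand side $0$. If $f_k$ were the first nonzero term among
$f_1,f_2,\ldots$, the left hand side would be $kf_k\neq0$. So $f=1$.
Conversely, $f=1$ implies $h(V')=\frac{c}{8}$ by~(\ref{fS}). This proves the
inequality and shows that equality is equivalent to $f=1$.

By~(\ref{f}), $f=1$ means that
$\sum_n\dim V_{n/2}\,p^n=\prod_{m\geq1}(1+p^{2m-1})^{2c}$, which is the graded
dimension of $\VF^{\otimes2c}$. It remains to see that this forces
$V\cong\VF^{\otimes2c}$. By~(c) there is an orthonormal basis
$a^1,\ldots,a^{2c}$ of $V_{1/2}$. Since $V$ has no negative weights, the
commutator formula shows that the $a^j_n$ satisfy the relations above. We
obtain a weight preserving homomorphism of vertex superalgebras
$\VF^{\otimes2c}\to V$. It is injective by irreducibility and surjective by
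comparison of dimensions. Finally, in both algebras the commutator formula
gives $[L_{-2},a^j_n]=(\halb-n)\,a^j_{n-2}$, so the Virasoro element satisfies
$a^j_n\omega=(n-\halb)\,a^j_{n-2}\vac$ for all $n\geq0$. These equations
determine a vector of weight~$2$ in the Fock module, so the two Virasoro
elements agree. \qed

In the second theorem we assume $c>0$. This is tacit in~\cite{Ho-shadow}: for
$c=0$ Theorem~\ref{thVF} gives $V=\C\vac$, for which i) is trivial and ii) is
false.

\begin{satz}[H\"ohn]\label{thlong}
Let $V$ be a self-dual unitary ``very nice'' rational SVOA of rank $c>0$ with
$V_{1/2}=0$. Then:
\begin{itemize}
\item[i)] $\dim V_1\geq 2c\,(23\halb-c)$.
\item[ii)] This bound is attained if and only if $h(V')=\frac{c}{8}-1$.
\item[iii)] If it is attained, then $\dim V'_{c/8-1}=2^{[c]-11}c$.
\end{itemize}
\end{satz}
\proof Since $P(p)^{2c}=1+2c\,p+c(2c+1)\,p^2+\cdots$, equation~(\ref{f}) gives
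$f_1=2c$ and $f_2=\dim V_1+c(2c+1)$. The coefficient in~(\ref{main}) is $f_1$
for $k=1$ and $2f_2-48f_1$ for $k=2$. So the lemma reads
\begin{align}
2c&=2^{12-[c]}\dim V'_{c/8-1}&&\text{if }h(V')\geq\tfrac{c}{8}-1,\label{one}\\
\dim V_1-2c\,(23\halb-c)&=2^{24-[c]}\dim V'_{c/8-2}
&&\text{if }h(V')\geq\tfrac{c}{8}-2.\label{two}
\end{align}
For $c\geq24$ the bound in i) is negative, so i) holds strictly. For $c<24$ we
have $h(V')\geq0>\frac{c}{8}-3$. By (a) this means $h(V')\geq\frac{c}{8}-2$,
and~(\ref{two}) proves i).

If the bound is attained, then $c<24$ and (\ref{two}) shows that
$h(V')\geq\frac{c}{8}-1$. Now (\ref{one}) gives iii), and since $c>0$ it also
gives $h(V')=\frac{c}{8}-1$. Conversely, if $h(V')=\frac{c}{8}-1$, then
(\ref{two}) applies with right hand side $0$, and the bound is attained. \qed

The examples of smallest and largest rank in~\cite{Ho-shadow} are $V_{E_8}$
and the shorter moonshine module $\VB$. For $c=8$ the theorem gives
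$\dim V_1=248$ and $\dim V'_0=1$, and for $c=23\halb$ it gives $\dim V_1=0$
and $\dim V'_{31/16}=96256$. The list of examples in~\cite{Ho-shadow} comes
from a separate classification and plays no role in either theorem. That
classification was completed in~\cite{HM}, up to the uniqueness of $\VB$.

\section{Relations to codes and lattices}

Lemma~\ref{key} and the proof of Theorem~\ref{thlong} use only that the
dimensions are nonnegative numbers satisfying (a) and (b). They can therefore
be applied to theta series directly, without constructing an SVOA. Recall that
a vector $w$ of an integral unimodular lattice $L$ is {\it characteristic\/}
if $(w,x)\equiv(x,x)\pmod 2$ for all $x\in L$.

\begin{korollar}[Elkies]
Let $L$ be a positive definite integral unimodular lattice of rank $n>0$. Let
$N_j$ be the number of its vectors of norm $j$, and $s$ the least norm of a
characteristic vector.
\begin{itemize}
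\item[(1)] One has $s\leq n$, with equality if and only if $L\cong\Z^n$.
\item[(2)] If $N_1=0$, then $N_2\geq2n(23-n)$, with equality if and only if
$s=n-8$. In that case there are $2^{n-11}n$ characteristic vectors of norm
$n-8$.
\end{itemize}
\end{korollar}
\proof Put $c=n$ and use the series
$$\eta^{-n}\sum_{x\in L}(-p)^{(x,x)}\qquad\text{and}\qquad
\eta^{-n}\sum_{w\ {\rm characteristic}}q^{(w,w)/8}$$
in place of $\chi_{V_{(0)}}-\chi_{V_{(1)}}$ and $\chi_{V'}$. Poisson summation
gives (b), and the classical congruence $(w,w)\equiv n\pmod 8$ gives (a);
see~\cite{El-Z} for both. The roles of $\dim V_{1/2}$, $\dim V_1$ and $h(V')$
are played by $N_1$, $N_2+n$ and $s/8$. The proof of Theorem~\ref{thlong} now
gives~(2). If $s\geq n$, the first paragraph of the proof of
Theorem~\ref{thVF} gives $f=1$ and $s=n$. Then $f_1=2n-N_1$ vanishes, so $L$
contains $n$ orthonormal vectors and $L\cong\Z^n$. For $\Z^n$ clearly $s=n$.
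\qed

The statements for self-dual binary codes follow from the corollary by
Construction~A, as explained in~\cite{El-shadow}.

\medskip
\noindent{\it Remark:\/} In geometric terms, Lemma~\ref{key} is the residue
theorem on $\H/\Gamma^0(2)$, a sphere with two punctures. A loop around one
puncture is also a loop around the other, with the opposite orientation. The
segment from $-1+i$ to $1+i$ exhibits this explicitly, which is why the proof
needs no information about the group or the quotient.

\end{document}
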